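\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\es}{es}
\DeclareMathOperator{\ES}{ES}
\DeclareMathOperator{\eb}{eb}
\DeclareMathOperator{\divi}{div}
\newcommand{\C}{{\mathbb C}}
\newcommand{\ko}{{\mathcal O}}
\newcommand{\kt}{{\mathcal T}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\lra}{\longrightarrow}
\renewcommand{\tilde}{\widetilde}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[Lemma]{Example}
\newtheorem{remark}[Lemma]{Remark}

\begin{document}
\title{Plane Curves, Sandwiched Singularities\\ and Logarithmic Vector Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(C,l)$ be a decorated plane curve singularity, and let $X(C,l)$ be its sandwiched singularity. A theorem of de Jong says that $C$ and $X(C,l)$ have isomorphic functors of equisingular deformations if $l\gg0$. We give a short proof, which compares gluing data on the two resolutions by means of a Laurent expansion. It works directly over every Artin ring and gives an explicit bound for $l$. The same set-up yields the formula for the dimension of the equisingular stratum.
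\end{abstract}

\section{Introduction}

Wahl \cite{wahl} turned Zariski's notion of equisingularity for a plane curve singularity $C$ into a functor of Artin rings $\ES_C$. In \cite{wahl1} he introduced a functor $\ES_X$ for surface singularities. The two theories meet in the sandwiched singularities, which de Jong and van Straten \cite{djvs} described in the form $X(C,l)$, where $l$ attaches an integer to each branch of $C$. Gustavsen \cite{G} constructed a formally smooth map $\ES_C\to\ES_{X(C,l)}$, see \cite{dj}, Theorem 2.3. The main result of de Jong's paper \cite{dj} is that this map is an isomorphism for $l\gg0$.

De Jong starts from Gustavsen's theorem and compares tangent spaces. To do so he describes \emph{all} first order deformations of $X(C,l)$. This uses a projection to a non-isolated hypersurface singularity, the theory of R.C.--deformations of \cite{djvs}, Artin approximation and a criterion for analytic triviality.

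The proof in the second section needs none of these results. On both sides, an equisingular deformation is obtained by regluing a resolution along some punctured discs in the exceptional curve. The same gluing data serve for $C$ and for $X(C,l)$, so the map is surjective. It can fail to be injective because for $X(C,l)$ there are more vector fields with which to change the gluing. A Laurent expansion shows that these extra fields vanish to high order when $l$ is large, and changes of high order have no effect. In the third section we obtain the dimension formula of \cite{dj} from an exact sequence which occurs in this proof.

Several ingredients are well known. The blowing down of deformations goes back to Wahl \cite{wahl}, \cite{wahl1}. The study of equisingular deformations of curves through vector fields on the resolution, and through those tangent to the level curves of an equation, follows Mattei \cite{mattei}, \cite{mattei2}; see also Genzmer \cite{genz}, Section 1. That a sufficiently thick exceptional cycle determines its neighborhood is an idea of Grauert \cite{gra} and Laufer \cite{lau}. What we add is Lemma \ref{key}, and the comparison of the two functors based on it.

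\section{Equisingular Deformations of Sandwiched Singularities}

Let $C=\bigcup_{i=1}^rC_i$ be a singular reduced curve germ in $(\C^2,0)$, given by $f=0$. Let $(Y,F)\to(\C^2,0)$ be its minimal good embedded resolution. The strict transform $\tilde C_i$ of $C_i$ meets $F$ in a point $q_i$, and $D=F+\sum\tilde C_i$ is the reduced total transform. We write $M(i)$ for the sum of the multiplicities of $C_i$ at the points blown up. We write $c(i)\ge1$ for the exponent of the conductor of $C$ on $\tilde C_i$. Equivalently, $c(i)$ is the pole order on $\tilde C_i$ of the residue of $dx\wedge dy/f$.

Take integers $l(i)$ with $n_i:=l(i)-M(i)\ge1$. For each $i$ blow up, $n_i$ times in succession, the point where the $i$'th branch meets the exceptional curve. This gives
\[
\rho:Z\lra Y,
\]
with reduced total transform $D_Z$. Let $A_i$ be the last curve created over $q_i$, and let $E$ be the union of the compact components of $D_Z$ other than the $A_i$. The germ $\tilde X$ of $Z$ along $E$ is the minimal resolution of a rational singularity, the \emph{sandwiched singularity} $X(C,l)$.

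We recall Wahl's two functors. Let $(R,\fm)$ be a local Artin $\C$--algebra with residue field $\C$. A deformation of $C$ over $R$ is equisingular if the resolution can be carried out over $R$ by blowing up sections, in such a way that at each stage the reduced total transform is equimultiple along sections through its singular points. These sections are unique, and further blowing up of nodes does not affect the notion; see \cite{wahl}, or \cite{GL}, 1.3 and 1.4. The isomorphism classes form $\ES_C(R)$. The set $\ES_{X(C,l)}(R)$ consists of the isomorphism classes of deformations of $\tilde X$ to which every component of $E$ lifts, see \cite{wahl1}, Section 2. A curve of negative self-intersection has at most one lifting, so these are the locally trivial deformations of the pair $(\tilde X,E)$.

An equisingular deformation of $C$ can be blown up to a deformation of $Z$. Taking the germ along $E$ defines the natural map $\ES_C\to\ES_{X(C,l)}$.

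\begin{Theorem}\label{main}
For every $R$ the map $\ES_C(R)\to\ES_{X(C,l)}(R)$ is surjective. If
\[
l(i)\ge M(i)+c(i)\quad\text{for all } i,
\]
it is bijective, so that $\ES_C\to\ES_{X(C,l)}$ is an isomorphism of functors.
\end{Theorem}

We need three lemmas. The first one is standard.

\begin{Lemma}\label{down}
Let $(V,B)$ be $(Y,D)$ or $(Z,D_Z)$. Blowing up identifies $\ES_C(R)$ with the set of isomorphism classes of locally trivial deformations of $(V,B)$ over $R$.
\end{Lemma}

\begin{proof}
An equimultiple deformation of a node is trivial, so blowing up does give a locally trivial deformation. Conversely, such a deformation consists of a deformation $V_R$ of $V$ and a lifting $H_R$ of each component $H$ of $B$. We show that data of this kind can be blown down.

Let $\sigma:V\to V'$ be the last blowing up, with center $z$ and exceptional curve $G$. For $j\ge0$ we have $R^1\sigma_*\ko(-jG)=0$. Hence $\sigma_*\ko(-jG_R)$ is flat over $R$ and reduces modulo $\fm$ to $\sigma_*\ko(-jG)=\fm_z^j$. So $\sigma_*\ko_{V_R}$ defines a deformation $V'_R$ of $V'$, and by Nakayama's lemma $\sigma_*\ko(-jG_R)=J^j$, where $J$ is the ideal of a section through $z$. As $J$ generates $\ko(-G_R)$, the space $V_R$ maps to the blowing up of $J$. This map is an isomorphism, because it is one modulo $\fm$.

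Let $H\neq G$ be a component whose image has multiplicity $j$ at $z$. An equation of $\sigma(H)$ generates $\ko(-H-jG)$ near $G$. Since $R^1\sigma_*\ko=0$, it lifts to a generator of $\ko(-H_R-jG_R)$, and this generator lies in $J^j$. It defines a lifting of $\sigma(H)$ which is equimultiple along the section and has strict transform $H_R$.

Repeating this, we arrive at an equisingular deformation of $C$. The two constructions are inverse to each other, because $G$ has only one lifting and a divisor on $V'_R$ is determined by its pull-back to $V_R$.
\end{proof}

We now describe deformations by gluing. Let $(V,B)$ be one of the pairs $(Y,D)$, $(Z,D_Z)$, $(\tilde X,E)$, and let $\Gamma$ be the union of the compact components of $B$. As $V$ is a germ along $\Gamma$, we view sheaves on $V$ as sheaves on the topological space $\Gamma$. An open subset of $\Gamma$ which contains no whole component is Stein, and has a basis of Stein neighborhoods \cite{siu}. Coherent $\ko_V$--modules therefore have no higher cohomology on it.

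Let $\Theta(\log B)$ be the sheaf of vector fields tangent to $B$. The automorphisms of the trivial deformation of $(V,B)$ over an open set are the $e^\theta$, with $\theta$ a section of $\Theta(\log B)\otimes\fm$. Choose a finite set $S\subset\Gamma$ of smooth points of $B$. Let $\Delta\subset\Gamma$ be a union of small disjoint discs around them, and put $\Delta^*=\Delta\setminus S$. For $\gamma\in H^0(\Delta^*,\Theta(\log B))\otimes\fm$ we glue the trivial deformations over $\Delta$ and over $\Gamma\setminus S$ by $e^\gamma$, and call the result $V_\gamma$. Then $V_\gamma\cong V_{\gamma'}$ if and only if
\begin{equation}\label{glue}
e^{\gamma'}=e^\alpha e^\gamma e^\beta
\end{equation}
for sections $\alpha$ over $\Delta$ and $\beta$ over $\Gamma\setminus S$ of $\Theta(\log B)\otimes\fm$.

\emph{If $S$ meets every component of $\Gamma$, then every locally trivial deformation is some $V_\gamma$.} Indeed, $H^1(\Theta(\log B))$ then vanishes on $\Delta$ and on $\Gamma\setminus S$. By induction on the length of $R$, the deformation is trivial on both sets.

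From now on we put $\kt=\Theta_Y(\log D)$. We define a divisor $W$ on $Y$ by
\[
\divi(dx\wedge dy/f)=-D-W.
\]
Thus $\ko(-W)\cong\ko(K+D)$, where $K$ is a canonical divisor of $Y$.

\begin{Lemma}\label{van}
The divisor $W$ is effective and supported on $F$. Its multiplicity on the component through $q_i$ is $c(i)-1$. Moreover $H^1(F,\kt(-W))=0$.
\end{Lemma}

\begin{proof}
The definition of $W$ makes sense at each stage of the resolution, and gives $0$ on $\C^2$. Let $\sigma$ be the blowing up of a point where the reduced total transform has multiplicity $\nu\ge2$, and let $G$ be its exceptional curve. Then $K$ is replaced by $\sigma^*K+G$ and $D$ by $\sigma^*D-(\nu-1)G$, so that
\begin{equation}\label{rec}
W \text{ is replaced by } \sigma^*W+(\nu-2)G.
\end{equation}
This proves the first statement. The second follows by taking the residue along $\tilde C_i$.

Near a point of $F$ the function $f$ is a non-constant monomial in suitable coordinates. So the map $\kt\to\ko$, $\theta\mapsto\theta(f)/f$, is surjective. Its kernel is isomorphic to $\det\kt=\ko(-K-D)$, and we get an exact sequence
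\begin{equation}\label{seq}
0\lra\ko(W)\lra\kt\lra\ko\lra0.
\end{equation}
Hence $\kt(-W)$ is an extension of $\ko(K+D)$ by $\ko$. As $Y$ comes from $\C^2$ by blowing up points, $H^1(\ko)=H^1(\ko(K))=0$. Now add the components $H$ of $D$ to $K$ one at a time: first the $\tilde C_i$, and then the compact ones, in such an order that each meets the sum $D'$ of its predecessors. The successive quotients $\ko_H(K+D'+H)$ are concentrated at a point $q_i$, or are line bundles of degree $D'\cdot H-2\ge-1$ on a projective line. They have no $H^1$, so $H^1(\ko(K+D))=0$.
\end{proof}

Fix a set $S\subset F$ of smooth points of $D$, one on each component of $F$, and put $U=F\setminus S$. As $\rho$ is an isomorphism away from the $q_i$, we may also view $S$ and $\Delta$ as subsets of $E$. The next lemma is the only place where the size of $l$ matters.

\begin{Lemma}\label{key}
Suppose $n_i\ge c(i)$ for all $i$. For every $\theta\in H^0(E\setminus S,\Theta_{\tilde X}(\log E))$ there is a $\theta_0\in H^0(U,\kt)$ such that over $\Delta^*$ the difference $\theta-\theta_0$ is a section of $\kt(-W)$.
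\end{Lemma}

\begin{proof}
The field $\theta$ gives a section of $\kt$ over $U\setminus\{q_1,\dots,q_r\}$. It suffices to show that its class in $\kt/\kt(-W)$ extends over each $q_i$. The extended class then lifts to a $\theta_0$, because $H^1(U,\kt(-W))=0$.

Take coordinates at $q_i$ with $F=\{u=0\}$ and $\tilde C_i=\{v=0\}$, and write $n=n_i$. Let $E_0$ be the strict transform of $\{u=0\}$, and let $E_1,\dots,E_{n-1},A_i$ be the curves created over $q_i$, in this order. The monomial $u^jv^k$ has order $j+sk$ along $E_s$.

The rotations of $u$ and $v$ give an action of $S^1\times S^1$, which lifts to $Z$ over a bidisc. Choose a small connected invariant neighborhood $N$ in $Z$ of the compact connected set $E\cap\rho^{-1}(q_i)$. We may assume that $\theta$ is defined on $N$, and that $N$ misses the strict transform of $C_i$. Write
\[
\theta=a\,u\frac{\partial}{\partial u}+b\,v\frac{\partial}{\partial v}.
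\]
The zeros of $u$ and $v$ in $N$ lie on $E\cup A_i$, and $\theta$ is tangent to $E$. So $a=\theta(u)/u$ and $b=\theta(v)/v$ are holomorphic on $N\setminus A_i$.

On the Reinhardt domain $N\setminus\{uv=0\}$ we have a Laurent expansion $a=\sum a_{jk}u^jv^k$. Each term is an average over $S^1\times S^1$ of the translates of $a$, weighted by a character. It is therefore holomorphic on $N\setminus A_i$ as well. Looking at its orders along $E_0$ and $E_{n-1}$ we find
\[
a_{jk}\ne0\quad\Longrightarrow\quad j\ge0\ \text{ and }\ j+(n-1)k\ge0 .
\]
So every term with a negative power of $v$ is divisible by $u^{n-1}$. The same holds for $b$. Modulo $u^{n-1}\kt$, therefore, $\theta$ extends over $q_i$. This is enough, as $W$ is given at $q_i$ by $u^{c(i)-1}$ and $n\ge c(i)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For surjectivity, choose a smooth point of $D_Z$ on each component of $E$. With respect to these points, any element of $\ES_{X(C,l)}(R)$ has the form $\tilde X_\gamma$. Near these points $E$ and $D_Z$ coincide, so $\gamma$ also defines a deformation $Z_\gamma$ of $(Z,D_Z)$. Its germ along $E$ is $\tilde X_\gamma$, and by Lemma \ref{down} it comes from $\ES_C(R)$.

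For injectivity we use the set $S$ fixed above. By Lemma \ref{down}, two elements of $\ES_C(R)$ can be written as $Y_\gamma$ and $Y_{\gamma'}$. The blowing ups which lead to $Z$ take place along constant sections in the trivial piece over $U$. So the images of our elements are $\tilde X_\gamma$ and $\tilde X_{\gamma'}$. Suppose that these are isomorphic. Then (\ref{glue}) holds with
\[
\alpha\in H^0(\Delta,\kt)\otimes\fm,\qquad
\beta\in H^0(E\setminus S,\Theta_{\tilde X}(\log E))\otimes\fm .
\]
We show that for each $k\ge1$ we can change $\gamma$, without changing the class of $Y_\gamma$, so that
\begin{equation}\label{close}
\gamma'-\gamma\in H^0(\Delta^*,\kt(-W))\otimes\fm^k .
\end{equation}
Since $\fm$ is nilpotent, this will give $Y_\gamma\cong Y_{\gamma'}$.

The fields in $\kt$ preserve the ideal $\ko(-W)$, so $\kt(-W)$ is a Lie ideal in $\kt$. Lemma \ref{key} gives a $\beta_0\in H^0(U,\kt)\otimes\fm$ which is congruent to $\beta$ modulo this ideal over $\Delta^*$. Replace $e^\gamma$ by $e^\alpha e^\gamma e^{\beta_0}$. By the Campbell--Hausdorff formula, (\ref{close}) now holds for $k=1$.

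Suppose that (\ref{close}) holds for some $k$. As $H^1(F,\kt(-W))=0$, the Mayer--Vietoris sequence lets us write $\gamma'-\gamma=\xi+\eta$, where $\xi$ and $\eta$ are sections of $\kt(-W)\otimes\fm^k$ over $\Delta$ and $U$ respectively. Every bracket in the Campbell--Hausdorff series of $e^\xi e^\gamma e^\eta$ involves $\xi$ or $\eta$, so
\[
\log(e^\xi e^\gamma e^\eta)\equiv\xi+\gamma+\eta=\gamma'
\quad\text{modulo } \kt(-W)\otimes\fm^{k+1}.
\]
Replacing $e^\gamma$ by $e^\xi e^\gamma e^\eta$ gives (\ref{close}) for $k+1$.
\end{proof}

\begin{remark}
The bound cannot in general be lowered by two. For four lines through the origin we have $M(i)+c(i)=4$. If all $l(i)=2$, then $E$ is a single $(-5)$--curve. The singularity is then taut, and the deformation of the cross ratio is lost, as observed in \cite{dj}, Remark 2.5.
\end{remark}

\section{The Dimension of the Equisingular Stratum}

Let $\es(C)$ be the dimension of the tangent space of $\ES_C$. By Theorem \ref{main} it equals the corresponding number for $X(C,l)$ as soon as $l(i)\ge M(i)+c(i)$ for all $i$. In \cite{dj} it is computed by way of the Artin component of $X(C,l)$, with a result equivalent to formulas of Wall \cite{wall} and Mattei \cite{mattei}, \cite{mattei2}. We read it off from the sequence (\ref{seq}), which is in essence Mattei's method.

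Below, $P$ runs over the points blown up in $Y\to\C^2$. We write $m_P$ and $\nu_P$ for the multiplicities at $P$ of the strict transform and of the reduced total transform of $C$. The Milnor and Tjurina numbers of $C$ are $\mu$ and $\tau$.

\begin{Proposition}\label{mat}
We have $\es(C)=\tau-\mu+\sum_P\frac12(\nu_P-2)(\nu_P-3)$.
\end{Proposition}

\begin{proof}
By Lemma \ref{down}, $\es(C)=h^1(\kt)$. From (\ref{seq}) we get the exact sequence
\[
H^0(\kt)\lra\C\{x,y\}\lra H^1(\ko(W))\lra H^1(\kt)\lra0 .
\]
A section of $\kt$ descends, by Hartogs' theorem, to a vector field on $(\C^2,0)$ tangent to $C$. Conversely, a field tangent to a reduced curve vanishes at its singular points. It therefore lifts to the blowing up of such a point, and the lift is tangent to the total transform. So $H^0(\kt)$ consists of all fields tangent to $C$. Its image in $\C\{x,y\}$ is the ideal $(f_x,f_y):f$, which has colength $\mu-\tau$.

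It remains to find $h^1(\ko(W))$. We have $H^0(\ko(W))=H^0(\ko)$ and $H^1(\ko)=H^2(\ko)=0$. Hence, by Riemann--Roch,
\[
h^1(\ko(W))=-\chi(\ko_W(W))=\tfrac12\,W\cdot(K-W).
\]
Let $G_P$ be the total transform on $Y$ of the curve created by blowing up $P$. The $G_P$ are mutually orthogonal with $G_P^2=-1$. We have $K=\sum G_P$, and $W=\sum(\nu_P-2)G_P$ by (\ref{rec}). Substituting gives the result.
\end{proof}

\begin{Theorem}[de Jong \cite{dj}, Theorem 3.5]
We have
\[
\es(C)=\tau+\eb(C)+\sum_j(b_j+1)-\sum_{m_P>1}\tfrac12(m_P^2+m_P-4),
\]
where
\begin{enumerate}
\item $\eb(C)$ is the number of $P$ with $m_P=1$, that is, the number of blowing ups still needed once the strict transform is smooth;
\item the $b_j$ are the self-intersection numbers of the components of $F$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Let $e_P=\nu_P-m_P$ be the number of exceptional curves through $P$. It is $0$ at the origin, and $1$ or $2$ elsewhere. When it is created, the exceptional curve of a point $Q$ has self-intersection $-1$, and intersection number $m_Q$ with the strict transform. Blowing up a point $P$ on it lowers these numbers by $1$ and by $m_P$. Hence
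\[
\sum_Pe_P=-\sum_j(b_j+1),\qquad \sum_Pm_P(e_P-1)=-r.
\]
Now sum over all $P$ the identity
\[
\tfrac12(\nu-2)(\nu-3)=m(m-1)+m(e-1)+\tfrac12(e-1)(e-2)-e-\tfrac12(m^2+m-4).
\]
The first three terms on the right contribute $2\delta-r+1$, where $\delta$ is the delta invariant of $C$. By Milnor's formula (\cite{mil}, Theorem 10.5) this is $\mu$. In the last term, each point with $m_P=1$ contributes $+1$. The theorem now follows from Proposition \ref{mat}.
\end{proof}

\begin{example}
For the curve $(y^4+x^5)^2+x^{11}=0$, treated in Section 4 of \cite{dj}, one has $\tau=55$. The $m_P$ are $8,2,2,2,2,2,2$ and $r=2$, so $\mu=67$. The $\nu_P$ are $8,3,4,4,4,3,3$. Proposition \ref{mat} gives $\es(C)=55-67+18=6$, the value found there.
\end{example}

\begin{thebibliography}{99}

\bibitem{genz} Y. Genzmer, \emph{Dimension of the moduli space of a germ of curve in $\C^2$}, arXiv:1610.05998.

\bibitem{gra} H. Grauert, \emph{\"Uber Modifikationen und exzeptionelle analytische Mengen}, Math. Ann. 146 (1962), 331--368.

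\bibitem{GL} G.-M. Greuel and C. Lossen, \emph{Equianalytic and equisingular families of curves on surfaces}, arXiv:alg-geom/9503011.

\bibitem{G} T. S. Gustavsen, \emph{Topics in deformation and moduli theory for singularities on curves and surfaces}, thesis, University of Oslo, 1999. See also \emph{Equisingular deformations of sandwiched singularities}, preprint, University of Oslo, 1997.

\bibitem{dj} T. de Jong, \emph{Equisingular deformations of plane curve and of sandwiched singularities}, arXiv:math/0011097.

\bibitem{djvs} T. de Jong and D. van Straten, \emph{Deformation theory of sandwiched singularities}, Duke Math. J. 95 (1998), 451--522.

\bibitem{lau} H. B. Laufer, \emph{Normal two-dimensional singularities}, Ann. of Math. Studies 71, Princeton, 1971.

\bibitem{mattei} J.-F. Mattei, \emph{Modules de feuilletages holomorphes singuliers: I. \'Equisingularit\'e}, Invent. Math. 103 (1991), 297--325.

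\bibitem{mattei2} J.-F. Mattei, \emph{Quasi-homog\'en\'eit\'e et \'equir\'eductibilit\'e de feuilletages holomorphes en dimension deux}, Ast\'erisque 261 (2000), 253--276.

\bibitem{mil} J. Milnor, \emph{Singular points of complex hypersurfaces}, Ann. of Math. Studies 61, Princeton, 1968.

\bibitem{siu} Y.-T. Siu, \emph{Every Stein subvariety admits a Stein neighborhood}, Invent. Math. 38 (1976), 89--100.

\bibitem{wahl} J. Wahl, \emph{Equisingular deformations of plane algebroid curves}, Trans. Amer. Math. Soc. 193 (1974), 143--170.

\bibitem{wahl1} J. Wahl, \emph{Equisingular deformations of normal surface singularities, I}, Ann. of Math. 104 (1976), 325--356.

\bibitem{wall} C. T. C. Wall, \emph{Notes on the classification of singularities}, Proc. London Math. Soc. (3) 48 (1984), 461--513.

\end{thebibliography}

\end{document}
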